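\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\title{Equivariant factorization homology\\ of orbifolds and Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
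\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Stk}{\mathbf{Stk}}
\newcommand{\Disk}{\mathbf{Disk}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Spaces}{\mathbf{Spaces}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We extend equivariant factorization homology, and its characterisation by $\otimes$-excision, from global quotients by finite groups to all locally linear stacks. These include all orbifolds, all proper Lie groupoids, and all smooth or locally linear proper actions of Lie groups. The target needs only geometric realisations and sequential colimits. We also determine what excision implies when no continuity axiom is imposed. Finally, we construct and characterise a genuine equivariant theory for compact Lie groups, with no restriction on stabilisers.
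\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper carries the axiomatic description of factorization homology over to orbifolds that are not global quotients, and to actions of Lie groups with arbitrary compact stabilisers.

Factorization homology was introduced by Lurie \cite[\S5.5]{HA} as a topological form of the chiral homology of Beilinson and Drinfeld. It starts from a disk algebra $A$, which prescribes values on disks, and assembles these into an invariant $\int_MA$ of a manifold. Ayala and Francis \cite{AF} showed that this invariant is determined by $\otimes$-excision: gluing two manifolds along a collar corresponds to a relative tensor product. With Tanaka \cite{AFT} they treated conically smooth stratified spaces, and targets having only sifted colimits.

\subsection{Factorization homology of global quotients}

Weelinck \cite{We} developed the theory for smooth actions of a finite group $\Gamma$, with disks $\Gamma\times_IV$. The main theorem of \cite{We} identifies the functors $\int A$ with the symmetric monoidal functors that satisfy $\otimes$-excision and preserve sequential unions. The target is assumed cocomplete, with a tensor product preserving geometric realisations and filtered colimits. It is suggested in \cite[\S4.2]{We} that this is more than is needed.

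Horev \cite{Ho} proved a genuine version for finite groups, which treats all subgroups at once and respects norms. The target is presentable there, and a footnote in the introduction conjectures that sifted colimits suffice. Miladinovi\'c extended this theory to compact Lie groups, but only over orbits with finite stabilisers; see the account in \cite{Mi}.

Horev names two obstacles to a theory for general compact Lie groups. Equivariant handles become more complicated, and there are no norms from subgroups of infinite index. Blumberg, Hill and Mandell \cite{BHM} have since proposed a point-set construction of such norms, without aiming at a general theory of equivariant factorization homology.

The uniqueness proofs in \cite{We,Ho} use Wasserman's equivariant Morse theory \cite{Wa} on a global presentation. Many orbifolds have no presentation by a finite group. Moreover, a compact locally linear topological action need not have an equivariant handle decomposition \cite{Qu}.

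\subsection{Factorization homology of stacks}

We work with \emph{locally linear stacks}. These are the smooth or topological stacks that have a Hausdorff, second countable coarse space and are locally of the form $[V/K]$, for a representation $V$ of a compact Lie group $K$. They may carry a map to a base such as $BG$, and an arbitrary tangential structure. We write $\Stk$ for the resulting $\infty$-category of stacks and open embeddings. The finite disjoint unions of local models span $\Disk\subset\Stk$, and $\int A$ is the left Kan extension of a functor $A$ on $\Disk$.

A functor on $\Stk$ is \emph{excisive} if it turns the bar construction of every collar-gluing into a colimit diagram. For symmetric monoidal functors this is $\otimes$-excision. A \emph{homology theory} is an excisive functor that preserves sequential unions.

\subsection{Main results}

\begin{thm}[Theorem \ref{thm:monoidal}]\label{intro:main}
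Let $\cC$ be a symmetric monoidal $\infty$-category with geometric realisations and sequential colimits, both preserved by $\otimes$ in each variable. Then factorization homology is an equivalence
\[
\int:\ \Fun^\otimes(\Disk,\cC)\xrightarrow{\ \simeq\ }\cH^\otimes(\Stk,\cC)
\]
onto the $\infty$-category of symmetric monoidal homology theories.
\end{thm}

For framed global quotients this is Weelinck's theorem, with the hypothesis on $\cC$ reduced to the two kinds of colimit that occur in the axioms. It also covers all orbifolds, effective or not, all proper Lie groupoids, and all smooth or locally linear proper actions of Lie groups.

One would like to drop the axiom on sequential unions. This is impossible (Example \ref{ex:dual}), but we can say exactly what remains without it. The answer needs no monoidal structure and no hypothesis on the target.

\begin{thm}[Theorem \ref{thm:alone}]\label{intro:alone}
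Let $F$ be an excisive functor from $\Stk$ to any $\infty$-category, and let $A=F|_{\Disk}$. For every $X$,
\[
\int_XA\ \simeq\ \colim_{U\Subset X}F(U),
\]
where $U$ runs over the relatively compact open substacks. If either side exists, so does the other. In particular $F(X)\simeq\int_XA$ for every compact $X$.
\end{thm}

The proof of Theorem \ref{intro:main} also removes presentability from Horev's theorem (Corollary \ref{cor:horev}). Our last result addresses compact Lie groups. For a closed subgroup $H\le G$, call an $H$-disk $\coprod_iH\times_{L_i}V_i$ \emph{small} if every $H/L_i$ is finite.

\begin{thm}[Theorem \ref{thm:genuine}]\label{intro:genuine}
Let $G$ be a compact Lie group. Consider compatible families $(F_H)$, indexed by all closed $H\le G$, of symmetric monoidal homology theories from $H$-manifolds to genuine $H$-spectra. Require that adding to an $H$-disk a summand without finite orbits does not change the geometric fixed points $\Phi^HF_H$. Then restriction is an equivalence from such families to compatible families of symmetric monoidal functors on small disks.
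\end{thm}

Thus tensor products indexed by orbits of positive dimension are an output of the theory, and need not be supplied in advance. The extra axiom is vacuous for finite groups and cannot be omitted in general (Example \ref{ex:orbit}). In Theorem \ref{intro:genuine} compatibility refers to restrictions and conjugations. We do not prove a version of it that also records norms of finite index, and we do not compare it with the construction of \cite{BHM}.

\subsection{Organisation}

Section \ref{sec:stacks} introduces locally linear stacks. Section \ref{sec:emb} proves descent for spaces of embeddings of disks, by an argument on stalks that needs no fibration theorem. Section \ref{sec:fh} contains the proofs of Theorems \ref{intro:main} and \ref{intro:alone}. Its main geometric step replaces Morse theory by a sequence of cuts, each made inside a single linear chart. Section \ref{sec:ex} gives examples and counterexamples, and Section \ref{sec:var} treats genuine theories.

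\section{Locally linear stacks}\label{sec:stacks}

\begin{conv}
We work throughout in one of two settings, smooth or topological. Manifolds are Hausdorff, second countable and without boundary. Stacks are stacks of groupoids on the site of manifolds of the chosen kind. Colimits are $\infty$-categorical, and sequential colimits are indexed by $\mathbb N$. For standard facts on smooth actions of compact Lie groups we refer to \cite[Ch.~VI]{Br} and \cite[Ch.~2]{DK}.
\end{conv}

\subsection{Local models}

The \emph{coarse space} $|X|$ of a stack is its set of isomorphism classes of points, topologised so that open subsets correspond to open substacks. For example $|[M/K]|=M/K$. We identify an open substack with its coarse space, and call $X$ compact if $|X|$ is. Fix a stack $\cB$, the \emph{base}.

\begin{defn}
A \emph{local model} is a stack over $\cB$ of the form $[V/K]\to BK\to\cB$. Here $K$ is a compact Lie group, $V$ is a finite-dimensional orthogonal representation, and $BK\to\cB$ is any morphism. A \emph{disk} is a finite, possibly empty, disjoint union of local models.

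A stack $X$ over $\cB$ is \emph{locally linear} if $|X|$ is Hausdorff and second countable, and $X$ is covered by open substacks isomorphic over $\cB$ to local models.
\end{defn}

By the slice theorem, $[M/K]\to BK\to\cB$ is locally linear for every smooth $K$-manifold $M$. Hence open substacks of locally linear stacks are locally linear. Their coarse spaces are locally compact and metrisable.

\begin{ex}\leavevmode
\begin{enumerate}
\item Let $\cB=*$. By the linearisation theorem of Weinstein and Zung \cite{CS}, a proper Lie groupoid is Morita equivalent, near each orbit, to a linear action of the isotropy group. So it presents a locally linear stack. This includes all orbifolds.
\item Let $\cB=BG$ for a Lie group $G$. A smooth proper $G$-manifold $M$ gives a locally linear stack $[M/G]$, by Palais's slice theorem \cite{Pa}. Morphisms over $BG$ are equivariant maps, and the local models that occur are the $G\times_KV$.
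\item In the topological setting we obtain topological orbifolds and locally linear proper actions, in every dimension.
\end{enumerate}
\end{ex}

\subsection{Categories of stacks with structure}

Let $\Sh$ be the $\infty$-topos of sheaves of spaces on smooth manifolds. We use two facts about it \cite{ADH,BBP}.
\begin{enumerate}[label=(S\arabic*)]
\item The stalks at $0\in\R^n$, for $n\ge0$, preserve colimits and jointly detect equivalences.
\item Let $\Delta^k$ be the affine $k$-simplex. The functor $\Pi:\Sh\to\Spaces$, $E\mapsto|E(\Delta^\bullet)|$, preserves colimits and finite products, and sends a manifold to its homotopy type.
\end{enumerate}
For locally linear $X$ and $Y$, let $\cE(X,Y)\in\Sh$ send $S$ to the groupoid of open embeddings $S\times X\to S\times Y$ over $S\times\cB$. Composition and disjoint union give a symmetric monoidal category enriched in $\Sh$.

\begin{defn}
The symmetric monoidal $\infty$-category $\Stk(\cB)$ is obtained by applying $\Pi$ to these mapping sheaves.
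\end{defn}

For $G$-manifolds the mapping spaces are the usual spaces of equivariant open embeddings.

\begin{defn}
A \emph{structure} is a symmetric monoidal functor $\xi:\Stk(\cB)^\op\to\Spaces^\times$. We write $\Stk^\xi(\cB)\to\Stk(\cB)$ for the associated symmetric monoidal right fibration, and call its source a \emph{category of structured stacks}. The objects lying over disks span $\Disk^\xi(\cB)$.
\end{defn}

\begin{ex}\leavevmode
\begin{enumerate}
\item A structure with values $\emptyset$ and $*$ selects a class of objects. We may thus restrict to a fixed dimension, to orbifolds, or to $G$-manifolds.
\item Orientations, framings and the equivariant tangential structures of \cite{Ho} are structures.
\item So are the tangential structures of \cite[\S2]{We}, with $\cB=B\Gamma$. A framed embedding there is an equivariant embedding together with a path from the given structure to the one pulled back. These structures are locally trivial by definition, so a structured disk is equivalent to a disjoint union of the local models of \cite{We}.
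\item A finite product of categories of structured stacks is again one, with base the disjoint union of the bases.
\end{enumerate}
\end{ex}

\begin{nota}
We fix $\cB$ and $\xi$, and write $\Stk$ and $\Disk$ for $\Stk^\xi(\cB)$ and $\Disk^\xi(\cB)$. A right fibration induces equivalences on slices. So for $X\in\Stk$, every diagram of stacks over the underlying stack of $X$ lifts uniquely to $\Stk_{/X}$. We use this without comment, in particular for open substacks.
\end{nota}

\section{Spaces of embeddings}\label{sec:emb}

\begin{defn}
A \emph{Weiss family} in $X$ is a monotone family $(U_\alpha)_{\alpha\in P}$ of open substacks, indexed by a poset, with the following property. For each finite, possibly empty, set $\Sigma\subset|X|$, the poset $P_\Sigma=\{\alpha:\Sigma\subset U_\alpha\}$ is weakly contractible.
\end{defn}

An increasing sequence of open substacks with union $X$ is a Weiss family. We call it a \emph{sequential union}.

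\begin{thm}\label{thm:descent}
For every $D\in\Disk$ and every Weiss family in $X\in\Stk$, the map
\[
\colim_{\alpha\in P}\Map(D,U_\alpha)\longrightarrow\Map(D,X)
\]
is an equivalence.
\end{thm}

For manifolds, statements of this kind are well known \cite{BW,CFM}. They are usually proved by comparison with configuration spaces, as is done for global quotients in \cite[\S\S3--4]{We}.

\begin{proof}
The map $\Map(D,U_\alpha)\to\Map(D,X)$ is a base change of its unstructured counterpart. Colimits of spaces are stable under base change, so we may forget the structure.

Write $D=\coprod_i[V_i/K_i]$, and let $D(r)\subset D$ be the union of the open balls of radius $r$. For $U\subset X$ open, consider the subsheaves
\[
\cE(D,U)\ \subset\ \cE_{U,r}\ \subset\ \cE_U\ \subset\ \cE(D,X).
\]
Here $\cE_{U,r}$ consists of the families that carry $D(r)$ into $U$, and $\cE_U$ of those that carry the centres of $D$ into $U$.

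We first show that $\cE(D,U)\to\cE_U$ is a $\Pi$-equivalence. The formula
\[
\varphi_t(v)=\frac{v}{\sqrt{1+t^2|v|^2/r^2}},\qquad t\in\R,
\]
defines a smooth family of equivariant self-embeddings of each $V_i$, and hence of $D$ over $\cB$. We have $\varphi_0=\mathrm{id}$, $\varphi_1(D)=D(r)$ and $|\varphi_t(v)|\le|v|$. Precomposition with $\varphi_t$ is therefore a homotopy on $\cE_{U,r}$ which preserves $\cE(D,U)$ and ends in it. So $\cE(D,U)\to\cE_{U,r}$ is a $\Pi$-equivalence by (S2).

Suppose a family carries the centres into $U$ at one parameter value. By continuity, for some $r>0$ it carries $D(r)$ into $U$ at all nearby parameter values. By (S1) this gives $\cE_U=\colim_m\cE_{U,1/m}$. The first claim follows from (S2).

It remains to show that $\colim_\alpha\cE_{U_\alpha}\to\cE(D,X)$ is an equivalence in $\Sh$. Take a germ $e$ at $0\in\R^n$ of a family of embeddings. Let $\Sigma$ be the set of images of the centres at the parameter $0$. The stalk of $\cE_U$ is a union of components of the stalk of $\cE(D,X)$, and it contains $e$ exactly when $\Sigma\subset U$. So the fibre over $e$ of the map on stalks is the classifying space of $P_\Sigma$, which is contractible. Now apply (S1) and (S2).
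\end{proof}

\section{Equivariant factorization homology}\label{sec:fh}

\subsection{Collar-gluings and homology theories}

Let $\Rb=[-\infty,\infty]$.

\begin{defn}
A \emph{collar-gluing} of $X$ consists of a continuous map $f:|X|\to\Rb$, a locally linear stack $N$, and an isomorphism $f^{-1}(\R)\cong N\times\R$ over $\cB$ under which $f$ becomes the projection. We put
\[
X_-=f^{-1}[-\infty,\infty),\qquad X_0=f^{-1}(\R),\qquad X_+=f^{-1}(-\infty,\infty].
\]
\end{defn}

Let $\cJ$ be the poset of subsets $J\subset\Rb$ whose complement is a nonempty finite union of closed intervals in $(-1,1)$. Points count as intervals. Sending $J$ to the ordered set $\pi_0(\Rb\setminus J)$ defines a functor $\gamma:\cJ\to\Delta^\op$. Put $X_J=f^{-1}(J)$. If $\gamma(J)=[k]$, then
\begin{equation}\label{eq:XJ}
X_J\cong X_-\amalg X_0^{\amalg k}\amalg X_+.
\end{equation}

The next lemma is standard for manifolds; compare \cite[\S5.5.3]{HA} and \cite[\S3]{AF}.

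\begin{lem}\label{lem:bar}
The functor $\gamma$ is cofinal. The diagram $J\mapsto X_J$ is the composite of $\gamma$ with a simplicial object of $\Stk_{/X}$, which we call the \emph{bar construction}.
\end{lem}

\begin{proof}
For cofinality, fix $k$ and let $Q$ be the poset of pairs $(J,\lambda)$ with $\lambda:\pi_0(\Rb\setminus J)\to[k]$ monotone. We must show that $Q$ is weakly contractible. Let $O(J,\lambda)$ be the set of tuples $-1<t_1<\dots<t_k<1$ in $J$ such that $\lambda(x)=\#\{i:t_i<x\}$ for all $x\notin J$. This is a nonempty convex open subset of an open simplex.

The pairs for which $O(J,\lambda)$ contains a given tuple correspond to the sets $J$ containing that tuple. These form a nonempty poset closed under intersection, which is weakly contractible. By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, $Q$ has the weak homotopy type of the open simplex.

For the second assertion, form the $\Sh$-enriched category whose objects are $\Rb$ and the elements of $\cJ$. Its morphisms are the increasing smooth open embeddings that equal the identity near $\pm\infty$, locally uniformly in families. The embeddings inducing a given admissible map on $\pi_0$, meaning a monotone map that fixes both ends, form a nonempty convex set. So applying $\Pi$ gives $\Delta^\op$ with a terminal object adjoined, and inclusions are sent to their images under $\gamma$.

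An embedding $e:J\to J'$ induces $X_J\to X_{J'}$, given by $\mathrm{id}_N\times e$ on the collar and by the identity near $f^{-1}(\pm\infty)$. This is an enriched functor, and $\Pi$ of it is the required diagram.
\end{proof}

\begin{defn}
Let $\cC$ be an $\infty$-category. A functor $F:\Stk\to\cC$ is \emph{excisive} if $F(X)$ is the colimit of $J\mapsto F(X_J)$ for every collar-gluing. It is a \emph{homology theory} if it also takes sequential unions to colimits. We write $\cH(\Stk,\cC)$ for the $\infty$-category of homology theories.
\end{defn}

\begin{rmk}
Let $F$ be symmetric monoidal. By Lemma \ref{lem:bar} and \eqref{eq:XJ}, it is excisive exactly when the maps
\[
F(X_-)\underset{F(X_0)}{\otimes}F(X_+)\longrightarrow F(X)
\]
are equivalences. The references \cite{We,Ho} define collar-gluings by smooth surjections to $[-1,1]$. This gives the same condition. If $N\neq\emptyset$ we pass to their form by shrinking and reparametrising the collar, and if $N=\emptyset$ the condition is void.
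\end{rmk}

\subsection{The proof of excision}

\begin{defn}
\emph{Factorization homology} with coefficients in $A:\Disk\to\cC$ is
\[
\int_XA=\colim\big(\Disk_{/X}\to\Disk\xrightarrow{A}\cC\big),
\]
whenever this colimit exists.
\end{defn}

Let $h_X$ be the presheaf $\Map(-,X)$ on $\Disk$. Then $\int_XA$ is the object that corepresents
\begin{equation}\label{eq:weight}
c\longmapsto\Map_{\PSh(\Disk)}\big(h_X,\Map_\cC(A(-),c)\big).
\end{equation}

\begin{thm}\label{thm:excision}
Suppose $\int_XA$ exists for all $X$. Then $\int A$ takes Weiss families to colimit diagrams. Any functor with this property is a homology theory.
\end{thm}

\begin{proof}
The functor $X\mapsto h_X$ takes Weiss families to colimit diagrams by Theorem \ref{thm:descent}. By \eqref{eq:weight}, so does $\int A$.

Sequential unions are Weiss families. So is $(X_J)_{J\in\cJ}$, because the sets $J$ containing a given finite set form a nonempty poset closed under intersection.
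\end{proof}

\subsection{Decomposing a locally linear stack}

No structure is involved in this subsection. Building objects from disks by collar-gluings and unions is the strategy of \cite{AF,AFT}. The point here is that it can be carried out one chart at a time.

\begin{thm}\label{thm:gen}
Let $\cG$ be a class of locally linear stacks that is closed under isomorphism and satisfies the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every disk lies in $\cG$.
\item If $X$ has a collar-gluing with $X_J\in\cG$ for all $J\in\cJ$, then $X\in\cG$.
\item A sequential union of members of $\cG$ lies in $\cG$.
\end{enumerate}
Then $\cG$ contains every locally linear stack.
\end{thm}

We record a consequence before giving the proof. Call an $\infty$-category \emph{suitable} if it has geometric realisations and sequential colimits.

\begin{cor}\label{cor:exists}
If $\cC$ is suitable, then $\int_XA$ exists for all $A$ and $X$.
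\end{cor}

\begin{proof}
Consider the stacks for which \eqref{eq:weight} is corepresentable for every choice of structure. This class contains the disks. It satisfies (b) and (c) by Theorem \ref{thm:descent} and Lemma \ref{lem:bar}.
\end{proof}

For the proof of Theorem \ref{thm:gen} we may take $\cG$ to be the smallest class satisfying the hypotheses.

\begin{lem}\label{lem:union}
The class $\cG$ is closed under finite disjoint unions. Consequently, if $X$ has a collar-gluing with $X_-,X_0,X_+\in\cG$, then $X\in\cG$.
\end{lem}

\begin{proof}
For any $Y$, the class $\cG_Y=\{X:X\amalg Y\in\cG\}$ satisfies (c). It also satisfies (b), since a collar-gluing extends by the value $+\infty$ on $Y$. If $Y$ is a disk it satisfies (a), so $\cG\subset\cG_Y$. This says that $\cG_Y$ satisfies (a) for every $Y\in\cG$. Hence $\cG\subset\cG_Y$ for all such $Y$. The last assertion follows from \eqref{eq:XJ}.
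\end{proof}

\begin{lem}\label{lem:bundle}
Let $K$ be a compact Lie group with a morphism $BK\to\cB$. Let $E\to M$ be a smooth $K$-vector bundle over a smooth $K$-manifold of dimension $d$. Then $[E/K]\in\cG$.
\end{lem}

\begin{proof}
We use induction on $d$. Call an invariant open set $U\subset M$ \emph{good} if $[(E|_U)/K]\in\cG$.

\emph{Claim.} Let $Z\subset U$ be a closed invariant submanifold of dimension less than $d$. If $U\setminus Z$ is good, then $U$ is good.

Choose an invariant tubular neighbourhood $\nu\subset U$ of $Z$, where $\nu$ is an orthogonal $K$-vector bundle. After shrinking it we may assume that its disk bundle of every finite radius is closed in $U$. Define $f=\log|v|$ at $v\in\nu$, so that $f=-\infty$ on $Z$, and put $f=+\infty$ outside $\nu$. Then $f$ is continuous and invariant.

By homotopy invariance of $K$-vector bundles, $f$ induces a collar-gluing of $[(E|_U)/K]$. Its three pieces are the quotients by $K$ of
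\[
E|_\nu\cong\nu\oplus E|_Z,\qquad E|_{\nu\setminus Z}\cong E|_{S(\nu)}\times\R,\qquad E|_{U\setminus Z}.
\]
The first two are vector bundles over $Z$ and over the sphere bundle $S(\nu)$. Both bases have dimension less than $d$. The Claim follows from the induction hypothesis and Lemma \ref{lem:union}.

The connected components of the orbit type sets form a locally finite stratification of $M$, in which the frontier of a stratum consists of strata of smaller dimension \cite[\S2.7]{DK}. So the union of the $j$-dimensional strata is a closed invariant submanifold of the complement of the lower strata. Removing these for $j=0,\dots,d-1$ and applying the Claim, we reduce to the case where the orbit type is locally constant.

In that case $M\to M/K$ is a smooth fibre bundle over each component of $M/K$. Triangulate these components smoothly. For $j=0,\dots,d-1$ in turn, remove the $j$-dimensional preimages of open simplices. At each stage their union is a closed invariant submanifold, so the Claim applies again.

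What remains is a countable disjoint union of $K$-manifolds $K/H\times\R^m$. Over each of them $E$ has the form $K\times_H(\R^m\oplus W)$, for an $H$-representation $W$. Its quotient by $K$ is the local model $[(\R^m\oplus W)/H]$. A countable disjoint union of local models lies in $\cG$ by (a) and (c).
\end{proof}

Call $X$ \emph{hereditary} if all its open substacks lie in $\cG$. Local models are hereditary, by Lemma \ref{lem:bundle} applied to the zero bundle over invariant open subsets of a representation. This holds in the topological setting too, since smooth collar-gluings are topological ones.

\begin{lem}\label{lem:chart}
Suppose $X=X'\cup X''$ is a union of open substacks, where $X'$ is hereditary and $X''\cong[V/K]$ is a local model. Then $X$ is hereditary.
\end{lem}

\begin{proof}
Let $W\subset X$ be open, and put $W'=W\cap X'$ and $W''=W\cap X''$. Then $W''\cong[M/K]$ for an invariant open set $M\subset V$. Choose a continuous $g:|W|\to[0,1]$ that equals $0$ outside $W''$ and $1$ outside $W'$.

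By approximation and averaging there is a smooth invariant $\tilde g:M\to\R$ with $|\tilde g-g|<1/8$. Choose a regular value $c\in(3/8,5/8)$. Then $P=\tilde g^{-1}(c)$ is a closed invariant hypersurface of $M$, possibly empty, on which $1/4<g<3/4$.

Choose an invariant bicollar $P\times\R\subset M$ inside $\{1/4<g<3/4\}$, with collar coordinate of the same sign as $\tilde g-c$. Shrink it so that $P\times[-R,R]$ is closed in $M$ for all $R$. Define $f$ on $M$ to be the collar coordinate on $P\times\R$, and to be $\pm\infty$ elsewhere according to the sign of $\tilde g-c$.

The function $f$ is continuous and invariant. It equals $-\infty$ where $g\le1/4$ and $+\infty$ where $g\ge3/4$. The open set $\{g<1/4\}$ contains $|W|\setminus|W''|$, so $f$ extends continuously by $-\infty$ to $|W|$. This is a collar-gluing of $W$ with $W_-\subset W'$ and $W_0\subset W_+\subset W''$. All three pieces lie in $\cG$, so $W\in\cG$ by Lemma \ref{lem:union}.
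\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
A locally linear stack is a countable union of local models. The union of the first $m$ of them is hereditary, by Lemma \ref{lem:chart} and induction on $m$. Now apply (c).
\end{proof}

\subsection{The characterisation of equivariant factorization homology}

Let $\cK(X)$ be the poset of relatively compact open substacks of $X$. An \emph{exhaustion} of $X$ is a sequential union by members of $\cK(X)$. Exhaustions exist, and each is cofinal in $\cK(X)$.

\begin{thm}\label{thm:alone}
Let $\cC$ be any $\infty$-category, let $F:\Stk\to\cC$ be excisive, and let $A=F|_\Disk$. For every $X$ there is an equivalence
\[
\int_XA\ \simeq\ \colim_{U\in\cK(X)}F(U)
\]
over $F(X)$. If either side exists, so does the other.
\end{thm}

We first draw two conclusions. Call $X$ \emph{tame} if it has an exhaustion whose inclusions into $X$ are equivalences in $\Stk$. Compact stacks are tame, as are interiors of compact stacks with collared boundary.

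\begin{cor}\label{cor:tame}
If $F$ is excisive and $X$ is tame, then $\int_XF|_\Disk$ exists and is $F(X)$.\qed
\end{cor}

\begin{cor}\label{cor:char}
For a functor $F$ from $\Stk$ to any $\infty$-category $\cC$, the following are equivalent.
\begin{enumerate}
\item $F$ is a homology theory.
\item $F$ is a pointwise left Kan extension of $F|_\Disk$.
\item $F$ takes Weiss families to colimit diagrams.
\end{enumerate}
If $\cC$ is suitable, then restriction $\cH(\Stk,\cC)\to\Fun(\Disk,\cC)$ is an equivalence with inverse $\int$.
\end{cor}

\begin{proof}
Theorem \ref{thm:alone}, applied to an exhaustion, gives (1)$\Rightarrow$(2). Theorem \ref{thm:excision} gives (2)$\Rightarrow$(3)$\Rightarrow$(1). The last assertion follows from Corollary \ref{cor:exists} and \cite[Proposition 4.3.2.15]{HTT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alone}]
The embedding $\cC\to\Fun(\cC,\Spaces)^\op$ preserves colimits and has cocomplete target. A diagram has a colimit in $\cC$ exactly when its colimit in this target lies in $\cC$. So we may assume that $\cC$ is cocomplete.

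Let $\varepsilon:\int A\to F$ be the counit. We regard it as an excisive functor to $\Fun([1],\cC)$, using Theorem \ref{thm:excision}. Put
\[
\varepsilon^c(X)=\colim_{U\in\cK(X)}\varepsilon(U).
\]
The source of this arrow is $\int_XA$, because $\int A$ preserves sequential unions. We must therefore show that $\varepsilon^c(X)$ is invertible. Let $\cG$ be the class of stacks for which this holds for every choice of structure. We check the hypotheses of Theorem \ref{thm:gen}.

\emph{Condition (a).} A disk $D$ is exhausted by the disks $D(r)$, and $\varepsilon$ is invertible on disks.

\emph{Condition (c).} For a sequential union $X=\bigcup_mX_m$, the poset $\cK(X)$ is the increasing union of the posets $\cK(X_m)$. Hence $\varepsilon^c(X)=\colim_m\varepsilon^c(X_m)$.

\emph{Condition (b).} Let $(f,N)$ be a collar-gluing with all $X_J\in\cG$. Take any exhaustion $(U_i')$ of $X$. Choose an exhaustion $(N_i)$ of $N$ such that $N_i\times[-2,2]$ contains the compact set $\overline{U_i'}\cap f^{-1}[-2,2]$. Then
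\[
U_i=U_i'\cup\big(N_i\times(-2,2)\big)
\]
is an exhaustion of $X$ with $U_i\cap f^{-1}(-2,2)=N_i\times(-2,2)$.

Let $\theta:\Rb\to\Rb$ be a monotone continuous map that is the identity on $[-1,1]$ and a diffeomorphism from $(-2,2)$ onto $\R$. Then $\theta f$ is a collar-gluing of each $U_i$, with $(U_i)_J=U_i\cap X_J$. By excision,
\begin{equation}\label{eq:swap}
\varepsilon^c(X)\simeq\colim_i\colim_{J\in\cJ}\varepsilon(U_i\cap X_J)\simeq\colim_{J\in\cJ}\colim_i\varepsilon(U_i\cap X_J).
\end{equation}

Fix $J$. Obtain $J_i\subset J$ by thickening each component of $\Rb\setminus J$ by $\delta_i$, where the $\delta_i>0$ are small and decrease to $0$. Then $\gamma$ inverts the inclusion $J_i\subset J$. By Lemma \ref{lem:bar} for $U_i$, the inclusion $U_i\cap X_{J_i}\to U_i\cap X_J$ is an equivalence in $\Stk$.

Moreover $\overline{J_i}\subset J$ and $\bigcup_iJ_i=J$. So the substacks $U_i\cap X_{J_i}$ form an exhaustion of $X_J$. It follows that
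\[
\colim_i\varepsilon(U_i\cap X_J)\simeq\colim_i\varepsilon(U_i\cap X_{J_i})\simeq\varepsilon^c(X_J),
\]
which is invertible. By \eqref{eq:swap}, so is $\varepsilon^c(X)$.
\end{proof}

\subsection{Symmetric monoidal theories}

We deduce the monoidal statement from a result about diagrams, which will also apply to norms.

Call a functor between categories of structured stacks \emph{admissible} if it takes disks to disks, bar constructions to bar constructions, and sequential unions to sequential unions. Precomposition with an admissible functor preserves homology theories. Composites and products of admissible functors are admissible.

In a product category a collar-gluing is a tuple of collar-gluings, and likewise for sequential unions. Hence projections, diagonals and the disjoint union functors $\Stk^k\to\Stk$ are admissible.

For functors $\mathcal M_\bullet,\cC_\bullet:T\to\Cat$, the $\infty$-category of natural transformations is the limit
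\begin{equation}\label{eq:end}
\Nat(\mathcal M_\bullet,\cC_\bullet)\simeq\lim_{t\to t'}\Fun(\mathcal M_t,\cC_{t'})
\end{equation}
over the twisted arrow category of $T$ \cite[\S6]{GHN}.

\begin{prop}\label{prop:diagram}
Let $T$ be a small $\infty$-category. Let $\Stk_\bullet$ be a $T$-diagram of categories of structured stacks and admissible functors. Let $\cC_\bullet$ be a $T$-diagram of suitable $\infty$-categories and functors preserving geometric realisations and sequential colimits.

Then restriction to disks is an equivalence from the full subcategory of $\Nat(\Stk_\bullet,\cC_\bullet)$ on the componentwise homology theories to $\Nat(\Disk_\bullet,\cC_\bullet)$. Its inverse is componentwise factorization homology.
\end{prop}

\begin{proof}
By hypothesis, the full subcategories $\cH(\Stk_t,\cC_{t'})\subset\Fun(\Stk_t,\cC_{t'})$ form a subdiagram in \eqref{eq:end}. Its limit consists of the transformations whose components are homology theories. Restriction maps this subdiagram to the diagram of the categories $\Fun(\Disk_t,\cC_{t'})$. It is a termwise equivalence by Corollary \ref{cor:char}, and so an equivalence on limits.
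\end{proof}

\begin{thm}\label{thm:monoidal}
Let $\cC$ be a suitable symmetric monoidal $\infty$-category whose tensor product preserves geometric realisations and sequential colimits in each variable. For every symmetric monoidal $A:\Disk\to\cC$, the functor $\int A$ exists and is canonically symmetric monoidal. This gives an equivalence
\[
\int:\ \Fun^\otimes(\Disk,\cC)\xrightarrow{\ \simeq\ }\cH^\otimes(\Stk,\cC)
\]
onto the symmetric monoidal homology theories.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:diagram} with $T$ the category of finite pointed sets, to the diagrams $\langle k\rangle\mapsto\Stk^k$ and $\langle k\rangle\mapsto\cC^k$. The transition functors of the first are admissible. Those of the second preserve the required colimits because $\Delta^\op$ and $\mathbb N$ are sifted. Finally, all the powers $F^k:\Stk^k\to\cC^k$ are homology theories exactly when $F$ is one.
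\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Beyond global quotients}

\begin{ex}
Let $S^2(p,q)$ be the oriented sphere with cone points of orders $p\neq q$. It is not the quotient of a manifold by a discrete group. Cutting along the equator gives
\[
\int_{S^2(p,q)}A\ \simeq\ A[\R^2/\Z_p]\underset{\int_{S^1\times\R}A}{\otimes}A[\R^2/\Z_q].
\]
By Corollary \ref{cor:tame}, every $\otimes$-excisive functor extending $A$ takes this value.
\end{ex}

\begin{ex}
For an orbifold $X$ let $IX$ be its inertia stack. The functor $X\mapsto C^*(|IX|;\mathbb Q)$ takes values in the opposite of the $\infty$-category of chain complexes, with $\oplus$ as tensor product. It is symmetric monoidal and preserves sequential unions. Bar constructions for $\oplus$ are pushouts, so it is excisive by the Mayer--Vietoris theorem.

Up to its degree shifts, this functor computes Chen--Ruan cohomology. That theory is therefore a factorization homology theory on all almost complex orbifolds. The case of global quotients is \cite[\S5.2]{We}.
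\end{ex}

\subsection{The hypotheses are needed}

\begin{ex}\label{ex:dual}
Let $F(X)$ be the double linear dual of $C_*(|X|;\mathbb Q)$, in chain complexes with $\oplus$. Double dualisation is exact, so $F$ is symmetric monoidal and $\otimes$-excisive. It agrees with $C_*(|X|;\mathbb Q)$ on disks. Hence $\int_XF|_\Disk\simeq C_*(|X|;\mathbb Q)$.

Now let $X$ be a countably infinite disjoint union of local models. Then $H_0$ of $\int_XF|_\Disk$ has countable dimension, whereas $H_0$ of $F(X)$ does not. So the axiom on sequential unions cannot be dropped, even for finite groups. It is imposed in \cite[\S4.4]{We}, though not mentioned in the introduction of that paper.
\end{ex}

\begin{ex}
Properness is also needed. On the category of all smooth one-dimensional $\Z$-manifolds and equivariant open embeddings, the homotopy quotient is a symmetric monoidal homology theory valued in $\Spaces^\amalg$. On the circle with an irrational rotation its value is a torus. No nonempty disk embeds equivariantly in this circle, so the left Kan extension from disks is empty there.
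\end{ex}

\section{Variations}\label{sec:var}

\subsection{Genuine theories for finite groups}

Let $G$ be finite. A $G$-symmetric monoidal $\infty$-category is a product-preserving functor from the category of spans of finite $G$-sets to $\Cat$ \cite{NS}. Horev \cite[\S3]{Ho} constructs one whose value at $G/H$ is the category of smooth $n$-dimensional $H$-manifolds with a given tangential structure. Its norms are the inductions $M\mapsto H\times_LM$.

\begin{cor}\label{cor:horev}
Let $\bC$ be a $G$-symmetric monoidal $\infty$-category whose values are suitable. Suppose that its restrictions, norms and tensor products preserve geometric realisations and sequential colimits.

Then $G$-symmetric monoidal functors from $G$-disks to $\bC$ are equivalent, by left Kan extension at each orbit, to $G$-symmetric monoidal functors on $G$-manifolds that satisfy $\otimes$-excision and preserve sequential unions at each orbit.
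\end{cor}

\begin{proof}
The values of Horev's diagram are finite products of categories of structured stacks. Its transition functors are built from projections, diagonals, disjoint unions, conjugations, restrictions and inductions. The last three preserve collar-gluings and sequential unions, and they preserve disks because $G$ is finite. Proposition \ref{prop:diagram} applies.
\end{proof}

This is the weakening of presentability conjectured in \cite{Ho}, and it needs only two shapes of sifted colimit. For presentable $\bC$ the extension agrees with Horev's, since both satisfy the axioms.

\subsection{Genuine theories for compact Lie groups}

Let $G$ be a compact Lie group, and let $\cO_G$ be the $\infty$-category of orbits $G/H$ for all closed $H$. A \emph{$G$-category} is a functor $\cO_G^\op\to\Cat$. We extend it by limits to all $G$-spaces.

Smooth manifolds form a $G$-category as follows. Take as objects the smooth $G$-maps $M\to O$ from a $G$-manifold to an orbit. Take as morphisms the commutative squares that are open embeddings on fibres, enriched in $\Sh$ by smooth families.

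The sheaf of morphisms from $M'\to G/K$ to $M\to O$ projects to the manifold $O^K$. This projection is equivariant for the centraliser of $K$, whose orbits in $O^K$ are open, so it is locally trivial. By (S2) and descent along a good cover of $O^K$, the homotopy fibres after applying $\Pi$ are $\Pi$ of the fibres. Hence applying $\Pi$ gives a cartesian fibration over $\cO_G$, whose cartesian morphisms are the pullback squares.

Its fibre over $G/H$ is the $\infty$-category of smooth $H$-manifolds, and fibrewise disjoint union makes it a diagram of symmetric monoidal $\infty$-categories. Let $\bM$ be this $G$-category, or the one obtained from it by imposing structures compatibly with restriction. Framings by a $G$-representation $V$ are an example.

Restriction to a subgroup of infinite index does not preserve disks, so Proposition \ref{prop:diagram} does not apply. We use a smaller class of disks.

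\begin{defn}
For an $H$-disk $D=\coprod_iH\times_{L_i}V_i$, let $D^s\subset D$ be the union of the summands with $H/L_i$ finite. The disk is \emph{small} if $D^s=D$. Small disks are stable under restriction, and form a full $G$-subcategory $i:\bD\subset\bM$.
\end{defn}

We recall the following from \cite{MW}. A $G$-category $\bC$ is \emph{cocomplete} if its values are cocomplete, and for each map $\pi$ of $G$-spaces the functor $\pi^*$ preserves colimits and has a left adjoint $\pi_!$ satisfying base change. There is a presheaf $G$-category $\PSh(\bD)$. Its value at $G/H$ consists of the presheaves on the category of pairs $(G/K\to G/H,\ D'\in\bD(G/K))$.

If $\bC$ is cocomplete, each $G$-functor $A:\bD\to\bC$ extends uniquely to a $G$-functor $\hat A:\PSh(\bD)\to\bC$ that preserves colimits and commutes with every $\pi_!$. Restriction $i^*:\Fun_G(\bM,\bC)\to\Fun_G(\bD,\bC)$ then has the fully faithful left adjoint
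\[
i_!A=\hat A\circ h,
\]
where $h:\bM\to\PSh(\bD)$ is the restricted Yoneda functor.

\begin{defn}
Let $\pi:E\mathcal P\to G/H$ be the sub-presheaf of $G/H$ on $\cO_G$ given by the non-invertible maps. A morphism $y\to y'$ of $\bC(G/H)$ is a \emph{geometric equivalence} if the square
\[
\begin{array}{ccc}
\pi_!\pi^*y&\longrightarrow&\pi_!\pi^*y'\\
\downarrow&&\downarrow\\
y&\longrightarrow&y'
\end{array}
\]
is a pushout. A $G$-functor $F:\bM\to\bC$ is a \emph{genuine homology theory} if each component $F_H$ is a homology theory and satisfies the \emph{orbit axiom}: for every $H$-disk $D$, the map $F_H(D^s)\to F_H(D)$ is a geometric equivalence.
\end{defn}

For genuine $H$-spectra, $\pi_!\pi^*y=E\mathcal P_+\wedge y$. So the geometric equivalences are the maps inverted by $\Phi^H$.

\begin{thm}\label{thm:genuine}
Let $\bC$ be a cocomplete $G$-category. Then $i_!$ is an equivalence from $\Fun_G(\bD,\bC)$ to the $\infty$-category of genuine homology theories.

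Suppose further that $\bC$ is a diagram of symmetric monoidal $\infty$-categories, that $\otimes$ preserves colimits in each variable, and that the projection formula $\pi_!(y\otimes\pi^*z)\simeq\pi_!y\otimes z$ holds. Then restriction to $\bD$ is an equivalence from symmetric monoidal genuine homology theories to symmetric monoidal $G$-functors $\bD\to\bC$.
\end{thm}

Genuine equivariant spectra satisfy all these hypotheses \cite[\S4]{Cn}, which gives Theorem \ref{intro:genuine}.

\begin{proof}
We prove the first assertion with $\bM$ replaced by any finite power $\bM^k$. Its values are again categories of structured stacks. Disks, small disks and $D^s$ are formed componentwise.

\emph{Step 1: $i_!A$ is a genuine homology theory.} Since $\hat A$ preserves colimits and geometric equivalences, it suffices to treat $h$. The value of $h_H(X)$ at a pair $(G/K\to G/H,D')$ is the space of embeddings of $D'$ into the restriction of $X$ to $K$. Restriction preserves Weiss families. So $h_H$ is a homology theory by Theorems \ref{thm:descent} and \ref{thm:excision}.

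For a presheaf $W$, the presheaf $\pi_!\pi^*W$ agrees with $W$ on the pairs for which $G/K\to G/H$ is not invertible, and is empty on the others. A map of presheaves is therefore a geometric equivalence exactly when it is an equivalence on small $H$-disks $D'$.

Each summand of such a $D'$ contains a finite orbit and has connected orbit space. On the other hand $H\times_LV$ has no finite orbit when $H/L$ is infinite. So every embedding of $D'$ into a disk $D$ lands in $D^s$. Thus $h_H(D^s)\to h_H(D)$ is a geometric equivalence.

\emph{Step 2: $i^*$ is conservative on genuine homology theories.} Let $\varphi:F\to F'$ be a map of such theories that is invertible on small disks. Closed subgroups of $G$ satisfy the descending chain condition. So, in proving that $\varphi_H$ is invertible, we may assume that $\varphi_K$ is invertible for all proper closed $K<H$. Then $\pi^*\varphi_H$ is invertible.

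For an $H$-disk $D$, the orbit axiom gives
\[
F_H(D)\ \simeq\ F_H(D^s)\underset{\pi_!\pi^*F_H(D^s)}{\amalg}\pi_!\pi^*F_H(D),
\]
and likewise for $F'$. The map $\varphi_H$ is invertible on all three terms on the right. It is therefore invertible on all $H$-disks, and so on all $H$-manifolds by Corollary \ref{cor:char}.

A fully faithful left adjoint with a conservative right adjoint is an equivalence. This proves the first assertion.

\emph{Step 3: monoidal structures.} By \eqref{eq:end}, symmetric monoidal $G$-functors $\bM\to\bC$ form the limit of the categories $\Fun_G(\bM^k,\bC^l)$ over the twisted arrow category of finite pointed sets. We claim that the genuine homology theories form a subdiagram.

The functors $\bM^k\to\bM^{k'}$ are admissible at each orbit and commute with $D\mapsto D^s$. The functors $\bC^l\to\bC^{l'}$ preserve sifted colimits. They also preserve geometric equivalences. Indeed, by the projection formula the square associated with $y\otimes z\to y'\otimes z$ is the square of $y\to y'$ tensored with $z$, and geometric equivalences are closed under composition. This proves the claim.

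By the first assertion, restriction maps this subdiagram by termwise equivalences to the diagram of the categories $\Fun_G(\bD^k,\bC^l)$. Passing to limits completes the proof.
\end{proof}

\begin{rmk}
Let $A$ be symmetric monoidal with values in genuine spectra, and let $M$ be an $H$-manifold without finite orbits. As in Step 1, $h_H(\emptyset)\to h_H(M)$ is a geometric equivalence. So $\Phi^H(i_!A)(M)$ is the sphere spectrum. Blumberg, Hill and Mandell conjecture this behaviour for their norm $N_e^G$ at subgroups of positive dimension \cite[\S2]{BHM}. The orbit axiom is a relative form of it.
\end{rmk}

\begin{ex}\label{ex:orbit}
The orbit axiom does not follow from the other axioms. Take $G=S^1$. Put $F_H=0$ for finite $H$, and
\[
F_G(M)=\widetilde{E\mathcal P}\wedge\operatorname{cofib}\big(\Sigma^\infty_+M^G\to\Sigma^\infty_+(M/G)\big),
\]
where $M^G$ and $M/G$ carry the trivial action. This is a $G$-functor to genuine spectra, symmetric monoidal for $\oplus$, and each component is a homology theory. It vanishes on small disks, since $V^G$ and $V/G$ are contractible. It does not vanish on the free $G$-manifold $S^1\times\R^m$.
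\end{ex}

\end{document}
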